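# Approximating the Flip Distance of Edge-Labelled Triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flip distance between two edge-labelled triangulations of a convex $n$-gon can be approximated within a factor $O(\log n)$. We show that this factor is essentially optimal, assuming that planted constraint satisfaction problems are hard. If the planted-CSP conjecture of Feldman, Perkins and Vempala holds against circuits of quasi-polynomial size, then no polynomial-time algorithm achieves a factor $(\log n)^{1-\varepsilon}$, for any $\varepsilon>0$. Hardness of noisy 4-XOR against polynomial-size circuits already excludes every constant factor. A factor $o(\log n)$ would break all Feistel networks with a constant number of rounds. The same lower bounds hold for combinatorial triangulations.

We also prove, with no assumption, that sorting by length-weighted reversals costs $\Omega(n\log^2 n)$ in the worst case. This matches the known upper bound.

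## 1 Introduction

A *flip* in a triangulation of a convex polygon exchanges a diagonal for the other diagonal of the quadrilateral around it. In an *edge-labelled* triangulation the diagonals carry distinct labels, and the new diagonal inherits the label of the old one. The *flip distance* of two such triangulations is the length of a shortest flip sequence between them.

Bose, Lubiw, Pathak and Verdonschot [7] proved that the largest flip distance in an $n$-gon is $\Theta(n\log n)$, and gave an $O(\log n)$-approximation algorithm. Their algorithm measures itself against the number of edges that have to be flipped at least once, which is less than $n$. Their $\Omega(n\log n)$ bound comes from counting and does not identify any distant pair. Can an efficient algorithm tell pairs at nearly linear distance from pairs at distance $\Omega(n\log n)$?

We show that it cannot, under a well-studied average-case assumption. Let $Q$ be a distribution on $\{0,1\}^d$. A *clause* is an ordered $d$-tuple of literals on distinct variables, taken from a set of $\nu$ Boolean variables. A *planted formula* is generated by first choosing a uniformly random assignment. Each clause then independently gets uniformly random variables, with signs chosen so that the values of its literals form a sample from $Q$. In a *uniform formula* the clauses are independent and uniformly random.

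Call $(Q,s)$ *hard* if the following holds for every polynomial $S$ and all large $\nu$: no circuit of size $S(\nu)$ distinguishes planted from uniform formulas with $\lceil\nu^s\rceil$ clauses with advantage $1/3$. Call it *strongly hard* if this holds for every $S(\nu)=2^{(\log\nu)^{O(1)}}$.

**Planted CSP Hypothesis.** *Suppose that any two coordinates of $Q$ are uniform and independent. Let $U$ be the uniform distribution on $\{0,1\}^d$, and let $0<\eta<1$. Then $((1-\eta)Q+\eta U,\,5/4)$ is strongly hard.*

Feldman, Perkins and Vempala [12] conjectured hardness up to nearly $\nu^{3/2}$ clauses, against polynomial-time algorithms. Our version uses fewer clauses but allows circuits of quasi-polynomial size.

Our main result is that, under this hypothesis, the flip distance cannot be approximated within $(\log n)^{1-\varepsilon}$ for any $\varepsilon>0$. To exclude constant factors, we only need polynomial hardness of a single problem such as noisy 4-XOR, also known as sparse learning parity with noise. These results hold even if both triangulations are the same fan and only the value of the distance is wanted. They are conditional on average-case assumptions, and we do not prove NP-hardness.

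The proof has two ingredients. First, although a flip moves only one label, labels that travel together can share the cost of reaching their destination. Second, a planted formula yields a permutation that looks uniformly random and yet factors into cheap pieces and two kinds of random permutations. Those of the first kind are shorter, and the one of the second kind moves labels in larger bundles. Repeating this step removes almost all of the logarithmic factor.

We then turn to sorting by reversals whose cost is their length. The bounds discussed in [7] are $\Omega(n\log n)$ and $O(n\log^2n)$, and we show that the upper bound is the right one. Finally, we extend the hardness results to combinatorial triangulations.

## 2 Background

Without labels, computing the flip distance is NP-hard for point sets [18, 19] and for simple polygons [2]. Dorfer [9] recently proved NP-completeness for convex polygons, where flips correspond to rotations in binary trees [23]. In that setting, counting the diagonals that the two triangulations do not share gives a 2-approximation.

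With labels, Lubiw, Masárová and Wagner [17] proved the Orbit Conjecture of [7], which characterizes when a flip sequence exists in a point set. Pilz [20] showed that the labelled flip distance is APX-hard for point sets and NP-hard for simple polygons, and left convex polygons open. We know of no earlier hardness result for the labelled convex case, and of no improvement on the factor $O(\log n)$.

A related measure is the nearest neighbour interchange distance between leaf-labelled trees. It is NP-hard to compute [8] and has a logarithmic approximation [16]. An interchange, however, can move an entire labelled subtree to a new place in the leaf order, which a flip cannot do.

The use of random formulas in hardness of approximation goes back to Feige [11] and Alekhnovich [3]. Our hypothesis is supported by lower bounds for statistical algorithms [12] and for sum-of-squares refutation [15]. At this density the algorithms of [4] take time $\exp(\nu^{\Omega(1)})$. Our overall strategy comes from natural proofs [22] and circuit minimization [14]: a measure that is large for random objects is hard to approximate if there are pseudorandom objects for which it is small. The work here lies in producing such objects with flips.

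Length-weighted reversals were introduced by Pinter and Skiena [21]. The bounds quoted above appear in Bender et al. [5].

## 3 Convex polygons

Logarithms are binary, $[m]=\{1,\dots,m\}$, and $H(Q)$ is the entropy of $Q$.

**Theorem 1.** *Consider the flip distance between edge-labelled triangulations of a convex $n$-gon.*

*(a) Let $Q$ be a distribution on $\{0,1\}^d$, $d\ge3$, with uniform marginals and $H(Q)<d$, and let $s>d/(d-1)$. If $(Q,s)$ is hard, then there is no polynomial-time constant-factor approximation. If $(Q,s)$ is strongly hard, then for some $\gamma>0$ there is no polynomial-time $(\log n)^\gamma$-approximation.*

*(b) Under the Planted CSP Hypothesis, there is no polynomial-time $(\log n)^{1-\varepsilon}$-approximation for any $\varepsilon>0$.*

Part (a) applies to noisy 4-XOR with any constant noise rate in $(0,1/2)$ and any $s>4/3$. That problem is conjectured to be hard for all $s<2$. The theorem covers randomized algorithms as well, since they can be converted to circuits.

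### 3.1 Cheap permutations

Consider the fan in which an apex $v$ is joined to $v_1,\dots,v_m$, where $v_0$ and $v_{m+1}$ are the neighbours of $v$ on the boundary. We call the diagonal $vv_i$ *slot $i$*. For $\rho\in S_m$, let $\|\rho\|$ be the least number of flips that lead back to the fan with the label of each slot $i$ now in slot $\rho(i)$.

We use two results of Bose et al. [7, Lemmas 1 and 2]. The second rests on the technique of Sleator, Tarjan and Thurston [24].

* **Reversal.** In a fan with $\ell$ slots, the order of the labels on any subset of the slots can be reversed with at most $2.5\ell$ flips.
* **Counting.** At most $5^{2n-2+2t}$ edge-labelled triangulations of an $n$-gon lie within $t$ flips of a given one.

A slot is *exposed* if its diagonal is present. Flipping it *hides* it, and its label moves to the edge joining its two nearest exposed neighbours. Here $v_0$ and $v_{m+1}$ always count as exposed. Whenever these two neighbours are again consecutive among the exposed vertices, one flip restores the slot together with its label.

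The exposed slots form the fan of a smaller convex polygon, so reversal applies to them. Suppose that $\ell$ slots are exposed, and let $X$ and $Y$ be equally large sets of exposed slots with $X$ entirely to the left of $Y$. Reversing $X\cup Y$, then $X$, and then $Y$ exchanges the labels of $X$ and $Y$ in order. This takes $O(\ell)$ flips, and we call it a *transfer*.

It is convenient to work with spare labels whose positions we do not track. For $\pi\in S_m$, define
$$c(\pi)=\min\{\|\rho\| : \rho\in S_{2m},\ \rho(2i-1)=2\pi(i)-1\text{ for all } i\}.$$
Let $\pi^{[k]}\in S_{km}$ permute $m$ consecutive bundles of $k$ points according to $\pi$, and put $c_k(\pi)=c(\pi^{[k]})$. We write $\pi\oplus\sigma$ for $\pi$ and $\sigma$ acting on adjacent intervals. A *run* of $\pi$ is a maximal interval on which $\pi$ is a translation.

**Lemma 1.** *The following hold for $\pi\in S_m$ and $k\ge1$.*

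1. *$c_k(\mathrm{id})=0$, and both $c_k(\pi\sigma)$ and $c_k(\pi\oplus\sigma)$ are at most $c_k(\pi)+c_k(\sigma)$.*
2. *If $[m]$ splits into $r$ sets on each of which $\pi$ is increasing, then $c_k(\pi)=O(rkm)$.*
3. *If $\pi$ has $j$ runs, then $c_k(\pi)=O(km+j\log m)$.*
4. *For fixed $d$, the sum of $d$ copies satisfies $c_k(\pi\oplus\dots\oplus\pi)\le c_{dk}(\pi)+O(km)$.*

*Proof.* Part 1 follows by concatenating flip sequences.

For parts 2 and 3, first take $k=1$. One transfer exchanges the odd slots in the right half of $[2m]$ with the even slots in the left half. Two more transfers then place the $m$ tracked labels, in their original order, in slots $m+1,\dots,2m$. It now suffices to move the label of slot $m+i$ to slot $\pi(i)$ for each $i$. After that we transfer the left half to the right half and perform the first three transfers backwards. For part 2, one transfer for each increasing set does the job.

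For part 3, fix a balanced binary search tree on the $2m$ slots, and hide all slots, children before parents. Any set of slots that is closed under taking ancestors can now be exposed, and hidden again, with two flips per slot. For a run of length $\ell$, expose its source interval, its target interval and their ancestors. These are $O(\ell+\log 2m)$ slots. Perform the transfer and hide them again. Including the final return to the fan, we use $O(m+j\log 2m)$ flips.

For general $k$, apply these bounds to $\pi^{[k]}$. It has as many runs and increasing sets as $\pi$, and $j\log 2k\le km$.

For part 4, let $Z$ send point $t$ of the $i$th copy to position $(t-1)d+i$. Then $\pi\oplus\dots\oplus\pi=Z^{-1}\pi^{[d]}Z$, and part 2 applies to $Z$ and $Z^{-1}$ with $r=d$. ∎

In particular, there is a constant $C_0$ such that every $\pi\in S_m$ satisfies
$$c_k(\pi)\le C_0\,km\left(1+\frac{\log m}{k}\right).\tag{1}$$

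To obtain instances of the flip distance problem, we must also control the spare labels. We do this by undoing part of the sequence, as in reversible computation [6]. For $\pi\in S_n$, let $\hat\pi\in S_{3n}$ exchange $2n+i$ with $2\pi(i)-1$ for each $i\in[n]$, and fix all other points.

**Lemma 2.** *We have $\|\hat\pi\|\le2c(\pi)+O(n)$. For all but a $2^{-n}$ fraction of $\pi\in S_n$, we have $\|\hat\pi\|=\Omega(n\log n)$.*

*Proof.* Let $\rho$ attain $c(\pi)$, and extend it by the identity to $[3n]$. Let $\chi$ be the transfer that exchanges $2n+i$ with $2i-1$ for all $i$. Then $\hat\pi=\rho\chi\rho^{-1}$, which gives the upper bound. The $n!$ permutations $\hat\pi$ are distinct, so the lower bound follows from counting. ∎

### 3.2 Planted permutations

Fix $(Q,s)$ as in Theorem 1(a), and choose $\beta$ with
$$\frac1d<\beta<\min\left\{\frac12,\ \frac1{H(Q)},\ 1-\frac1s\right\}.\tag{2}$$
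Choose $\delta>0$ with $(1-\beta-\delta)s>1$. From now on, constants may depend on these choices. For a large integer $L$, let $q=2^\lambda$ be the power of two in $[L^\beta,2L^\beta)$, and let $N$ be the power of two in $[L^{1-\delta},2L^{1-\delta})$.

For $0\le j\le\lambda$, we define a distribution $\mathcal P_j$ on $d$-tuples of words $w_1,\dots,w_d\in[N]^L$. Choose independent maps $f_1,\dots,f_d:[N]\to\{0,1\}^j$, each uniformly among the maps whose fibres have equal size. Then do the following independently for each position $t\in[L]$.

* Draw a *type* $z(t)=(z_1(t),\dots,z_d(t))$. This is a $d\times j$ binary matrix with rows $z_i(t)$, whose columns are independent samples from $Q$.
* For each $i$, draw $w_i(t)$ independently and uniformly from $f_i^{-1}(z_i(t))$.

Note that $\mathcal P_0$ is the uniform distribution.

**Lemma 3.** *Let $(Q,s)$ be hard and let $S$ be a polynomial. For all large $L$, no circuit of size $S(L)$ distinguishes $\mathcal P_\lambda$ from $\mathcal P_0$ with advantage $1/\log L$. If $(Q,s)$ is strongly hard, the same holds for quasi-polynomial $S$.*

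*Proof.* Otherwise the circuit distinguishes some $\mathcal P_j$ from $\mathcal P_{j+1}$ with advantage at least $1/\log^2L$. Take a formula on $\nu=dN/2^{j+1}$ variables, and divide the variables into $d$ equal groups. Keep only the clauses whose $i$th variable lies in the $i$th group for every $i$. Among $2d^dL$ clauses at least $L$ survive, except with probability $e^{-\Omega(L)}$. Use the first $L$ of them.

Let $\Lambda_i$ be the set of the $N/2^j$ literals of group $i$. Choose independent uniformly random bijections $\psi_i:\{0,1\}^j\times\Lambda_i\to[N]$. If the $t$th clause is $(u_1,\dots,u_d)$, draw a fresh type $z(t)$ with $j$ columns and set $w_i(t)=\psi_i(z_i(t),u_i)$.

A uniform formula gives $\mathcal P_j$. A planted formula gives $\mathcal P_{j+1}$, with the maps
$$f_i(\psi_i(a,u))=(a,\ \text{value of }u).$$
Indeed, exactly half of the literals in $\Lambda_i$ are true. So the $f_i$ are independent uniform maps with equal fibres, and given the type, the letters are independent and uniform in their fibres.

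We thus distinguish formulas with $O(L)$ clauses with advantage $\Omega(1/\log^2L)$. To amplify this, take $O(\log^4L)$ batches of clauses, and in each batch negate an independent uniformly random set of variables. In the planted case, this turns the batches into independent planted formulas. Comparing the number of accepted batches with a threshold gives advantage $1/3$, and the random choices can be fixed by averaging.

Since $\nu\ge L^{1-\beta-\delta}/2$, we used fewer than $\nu^s$ clauses. Also $L\le\nu^{O(1)}$, so the circuit is small enough to contradict the assumption. ∎

We now turn words into a permutation. For a word $w$, let $\bar w$ be its nondecreasing rearrangement. A permutation $g$ *sorts* $w$ if $w=\bar w\circ g$.

Let $m$ be large and let $L=\lfloor m/d\rfloor$. Cut $[m]$ into $d$ intervals of length $L$ and fewer than $d$ remaining points. Every $\pi\in S_m$ has a unique factorization
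$$\pi=(g_1\oplus\dots\oplus g_d\oplus\mathrm{id})\,\sigma\tag{3}$$
in which $g_i\in S_L$ and $\sigma$ is increasing on the preimage of each of the $d$ intervals. By Lemma 1, $c_k(\sigma)=O(km)$.

Given $w_1,\dots,w_d$, choose $\sigma$ uniformly among its possible values. Independently, choose each $g_i$ uniformly among the permutations that sort $w_i$, and define $\pi$ by (3). If the words come from $\mathcal P_0$, then by symmetry $\pi$ is uniform in $S_m$. If they come from $\mathcal P_\lambda$, we call $\pi$ a *planted permutation*.

Put $\xi=L^{-(1-\beta)/3}$ and $K=\lfloor(1-\xi)L/q\rfloor$. Then $K\le m^{1-\beta}$ and $dqK\le m$. The next lemma is the central step.

**Lemma 4.** *A planted permutation has the same distribution as $\Psi_\omega(\tau,\theta_1,\dots,\theta_{dq})$, where*

* *$\tau\in S_L$ and $\theta_1,\dots,\theta_{dq}\in S_K$ are uniform, and they are independent of each other and of a random variable $\omega$;*
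* *for each value of $\omega$, the map $\Psi_\omega$ has a circuit of size $m^{O(1)}$;*
* *for all $k$ and all arguments,*
$$c_k(\Psi_\omega(\tau,\theta))\le c_{dk}(\tau)+\sum_jc_k(\theta_j)+e_k(\omega),$$
*where $e_k(\omega)$ is an integer with $0\le e_k(\omega)=O(km\log m)$ and $\mathbb E\,e_k(\omega)=O(km)$.*

*Proof.* Let $\bar z$ be the sequence of the $L$ types in lexicographic order, and let $\bar z_i$ be the word formed by their $i$th rows. Condition on the maps $f_i$, on $\bar z$, and on the sorted words $\bar w_i$.

The probability of an outcome $(f,w,g)$ depends only on these data. Moreover, $g_i$ determines $w_i=\bar w_i\circ g_i$. Hence $(g_1,\dots,g_d)$ is uniform on the set $\mathcal T$ of tuples for which
$$t\mapsto\big(f_1(\bar w_1(g_1(t))),\dots,f_d(\bar w_d(g_d(t)))\big)\tag{4}$$
is a rearrangement of $\bar z$.

The words $\bar z_i$ and $f_i\circ\bar w_i$ have the same sorted version $x_i$. Let $A_i$ and $B_i^{-1}$ be the permutations that sort them stably, so that
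$$\bar z_i=x_i\circ A_i,\qquad f_i\circ\bar w_i\circ B_i=x_i.$$
Let $G_i=\{h\in S_L:x_i\circ h=x_i\}$. For $\tau\in S_L$ and $h_i\in G_i$, put
$$g_i=B_i\,h_i\,A_i\,\tau\qquad(i=1,\dots,d).\tag{5}$$
Then the sequence (4) equals $\bar z\circ\tau$, so this tuple lies in $\mathcal T$.

Conversely, take any tuple in $\mathcal T$. The number of $\tau$ for which (4) equals $\bar z\circ\tau$ is the order of the stabilizer of $\bar z$. For each such $\tau$, equation (5) determines $h_i$, and this $h_i$ lies in $G_i$. All tuples in $\mathcal T$ therefore have equally many representations, and we may generate $(g_1,\dots,g_d)$ by (5) with independent uniform $\tau$ and $h_i$.

Next we bound the number of runs in the factors. The permutation $B_i$ has at most $N$ runs. The permutation $A_i$ has at most $D$ runs, where $D$ is the number of distinct types. Choose $H'$ with $H(Q)<H'<1/\beta$. At most $q^{H'}$ types have probability at least $q^{-H'}$. The logarithm of the probability of a random type is a sum of $\lambda$ independent bounded terms with mean $-H(Q)$. By Hoeffding's inequality, the remaining types have total probability $q^{-\Omega(1)}$. Thus
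$$\mathbb E\,D\le q^{H'}+Lq^{-\Omega(1)}\le L^{1-\Omega(1)}.$$

The group $G_i$ permutes the points within each of $q$ intervals, one for each possible letter of $x_i$. Since $Q$ has uniform marginals, the length of each interval is binomial with mean $L/q$. By Chebyshev's inequality, it is less than $K$ with probability at most $q/(\xi^2L)\le2\xi$. Mark the first $K$ points of each interval of length at least $K$. The number $\ell_i$ of unmarked points satisfies $\mathbb E\,\ell_i\le3\xi L+q$.

Let $G_i'\le G_i$ be the subgroup that fixes all unmarked points. A left coset of $G_i'$ is determined by the images of these points. It has a representative that moves only the unmarked points and their images, and so has at most $4\ell_i+1$ runs. We may therefore write $h_i=R_ih_i'$, where $R_i$ is such a representative and $h_i'$ is independent of it and uniform in $G_i'$. The permutation $h_i'$ consists of at most $q$ independent uniform elements of $S_K$. Take these as the $\theta_j$, and add unused ones to reach $dq$ in total.

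Let $\omega$ consist of the conditioned data, $\sigma$ and the $R_i$. Equations (3) and (5) define $\Psi_\omega$. The same $\tau$ occurs in all $d$ summands, so by Lemma 1(4) it contributes only $c_{dk}(\tau)+O(km)$. The other parts of Lemma 1 give the claimed inequality with
$$e_k(\omega)=O\Big(km+\big(\min\{N,L\}+D+\textstyle\sum_i\ell_i\big)\log m\Big).$$
The bounds above show that its mean is $O(km)$. ∎

### 3.3 Efficient lower bounds

An approximation algorithm provides an efficiently computable lower bound on $c$. We show that every such lower bound is small on average.

Fix $n$. For $km\le n$ and $S\ge n$, define
$$\mu_S(m,k)=\frac1{km}\max_V\ \mathbb E\,V(\pi).$$
Here $\pi$ is uniform in $S_m$, and $V$ ranges over the integer-valued functions that have circuits of size at most $S$ and satisfy $V\le c_k$ on all of $S_m$. Taking $V=0$ shows that $\mu_S\ge0$. The first step is to show that these quantities add up over independent permutations.

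**Lemma 5.** *Let $J\le n$, and let $k_jm_j\le n$ for $j\in[J]$. Let $W:S_{m_1}\times\dots\times S_{m_J}\to\mathbb Z$ have a circuit of size $S\ge n$. Suppose that $|W|\le n^{O(1)}$ and $W(\pi_1,\dots,\pi_J)\le\sum_jc_{k_j}(\pi_j)$ everywhere. Then, with $S'=Sn^{O(1)}$,*
$$\mathbb E\,W\le\sum_j M_j,\qquad\text{where } M_j=k_jm_j\,\mu_{S'}(m_j,k_j)+3.$$

*Proof.* Let $W_j(\pi_1,\dots,\pi_j)$ be the mean of $W$ over the remaining arguments. We prove by downward induction that
$$W_j\le\sum_{i\le j}c_{k_i}(\pi_i)+\sum_{i>j}M_i.$$
The case $j=J$ is the assumption, and the case $j=0$ is the conclusion.

Assume the bound for $j$ and fix $\pi_1,\dots,\pi_{j-1}$. Then $W_j\le c_{k_j}(\pi_j)+u$, where $u$ is the sum of the other terms and does not depend on $\pi_j$. By Hoeffding's inequality and a union bound over $\pi_j$, there is a fixed list of $n^{O(1)}$ values of the remaining arguments on which the average of $W$ is within $1/2$ of $W_j$ for every $\pi_j$.

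Subtract $1/2$ from this average and round down. The result is an integer-valued function $\widetilde W$ of $\pi_j$ with $W_j-2\le\widetilde W\le W_j$. The function $\widetilde W-\lceil u\rceil$ is at most $c_{k_j}$ and has a circuit of size $S'$. Its mean is therefore at most $M_j-3$, which gives $W_{j-1}\le u+M_j$. ∎

**Lemma 6.** *There are constants $C$ and $C_1$ with the following property. Let $m$ be large, $km\le n$ and $S\ge n$. Suppose that no circuit of size $Sn^C$ distinguishes $\mathcal P_\lambda$ from $\mathcal P_0$ with advantage $1/\log L$, where $L=\lfloor m/d\rfloor$. Then*
$$\mu_S(m,k)\le\mu_{Sn^C}(L,dk)+\mu_{Sn^C}(K,k)+C_1.$$

*Proof.* Let $V$ attain $\mu_S(m,k)$, and replace it by $\max\{V,0\}$. By (1), $V\le M$ for an integer $M=O(km\log m)$.

Given $d$ words, form $\pi$ as in Section 3.2 and accept with probability $V(\pi)/M$. After fixing its random choices, this test is a circuit of size at most $Sn^C$. So the means of $V$ on uniform and on planted permutations differ by at most $M/\log L=O(km)$.

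For each fixed $\omega$, apply Lemma 5 to $W=V\circ\Psi_\omega-e_k(\omega)$. Lemma 4 supplies its hypothesis. Averaging over $\omega$, we find that the mean of $V$ on planted permutations is at most
$$dkL\,\mu_{Sn^C}(L,dk)+dq\,kK\,\mu_{Sn^C}(K,k)+3(dq+1)+O(km).$$
Now divide by $km$, and use $dL\le m$ and $dqK\le m$. ∎

*Proof of Theorem 1.* Since $\beta>1/d$, there is a $p\in(0,1)$ with
$$d^{-p}+(1-\beta)^p\le1.\tag{6}$$
Let $S_0=n^{O(1)}$ with $S_0\ge n$, and put $S_j=S_0n^{Cj}$. For a parameter $Y\in[1,\log n]$, let $T$ be the least integer with $Y(1-\beta)^{-T}\ge\log n$. Assume for the moment that Lemma 6 applies whenever $m>2^Y$ and $S\le S_T$.

Put $A=d(2C_0+C_1)$. We claim that for $0\le j\le T$,
$$\mu_{S_j}(m,k)\le AY^{1-p}y^p-C_1\tag{7}$$
whenever $km\le n$, $\log m\le yk$ and $Y/d\le y\le Y(1-\beta)^{-(T-j)}$.

We use downward induction on $j$. Suppose first that $\log m\le Yk$, as is always the case for $j=T$. Then (1) bounds the left side of (7) by $C_0(1+Y)\le AY/d-C_1$, which suffices.

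Otherwise $y>Y$ and $m>2^Y$, so Lemma 6 applies. The pair $(L,dk)$ meets the conditions for $j+1$ with $y/d$ in place of $y$. The pair $(K,k)$ meets them with $(1-\beta)y$. Hence
$$\mu_{S_j}(m,k)\le AY^{1-p}y^p\big(d^{-p}+(1-\beta)^p\big)-2C_1+C_1,$$
and (6) completes the induction. Taking $j=0$ and $y=\log n$ gives
$$\mu_{S_0}(n,1)\le AY^{1-p}(\log n)^p.\tag{8}$$

Now suppose that an algorithm returns a value $a(\pi)$ with $\|\hat\pi\|\le a(\pi)\le\alpha\|\hat\pi\|$. We may assume that $\alpha=\alpha(n)$ is an integer. By Lemma 2, there is a constant $C_2$ for which
$$V(\pi)=\left\lfloor\frac{a(\pi)/\alpha-C_2n}{2}\right\rfloor$$
is at most $c(\pi)$ and has mean $\Omega(n\log n/\alpha)-O(n)$. This function has a circuit of polynomial size $S_0$. Combining this with (8), we obtain
$$\alpha=\Omega\big((\log n/Y)^{1-p}\big),\tag{9}$$
where the implied constant does not depend on $Y$.

If $(Q,s)$ is hard, take $Y=\epsilon\log n$ for a fixed $\epsilon>0$. Then $T$ is constant, and $S_Tn^C$ is polynomial in $L$ for all $m>2^Y$. So Lemma 3 justifies our use of Lemma 6 for large $n$. As $\epsilon$ is arbitrary, (9) excludes every constant $\alpha$.

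If $(Q,s)$ is strongly hard, take $Y=(\log n)^\epsilon$. Then $T=O(\log\log n)$, and $S_Tn^C$ is quasi-polynomial in $L$ for all $m>2^Y$. Lemma 3 applies again, and (9) excludes $\alpha=O((\log n)^\gamma)$ for every $\gamma<1-p$. The polygons have $3n+3$ vertices, so this proves (a).

For (b), we show that $p$ can be made arbitrarily small. Let $d=2^r-1$ with $r\ge3$, and index the coordinates by the nonzero vectors $u\in\mathbb F_2^r$. Let $Q_0$ be the distribution of $(\langle x,u\rangle)_u$ for a uniform $x\in\mathbb F_2^r$. Any two of its coordinates are uniform and independent. By the hypothesis,
$$Q=(1-1/d)\,Q_0+(1/d)\,U$$
is strongly hard with $s=5/4$.

This mixture has $H(Q)\le r+2$, so $\beta=1/(r+3)$ satisfies (2). For any fixed $p\in(0,1)$ and all large $r$,
$$d^{-p}+(1-\beta)^p\le(2^r-1)^{-p}+1-\frac p{r+3}\le1.$$
Thus (6) holds, and choosing $p<\varepsilon$ proves (b). ∎

### 3.4 Feistel networks

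The remaining factor $(\log n)^{o(1)}$ can be removed under an assumption about block ciphers. A *Feistel round* is a permutation of $\mathbb Z_b^2$ of the form $(x,y)\mapsto(y,x+f(y))$, for an arbitrary function $f$. We identify $\mathbb Z_b^2$ with $[n]$, where $n=b^2$, by listing it row by row.

**Theorem 2.** *Suppose that the flip distance has a polynomial-time $o(\log n)$-approximation. Then there is a polynomial-time test on permutations of $\mathbb Z_b^2$, given as tables, with the following property. For every fixed $r$ and all large $b$, it accepts every product of $r$ Feistel rounds, and rejects all but a $2^{-n}$ fraction of all permutations.*

For large fixed $r$ we know of no such test. See [10] for generic attacks on these networks.

*Proof.* A round is the transposition $(x,y)\mapsto(y,x)$, followed by a cyclic shift of each row. The shifts have at most $2b$ runs in total, so they cost $O(n)$ by Lemma 1.

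We show that the transposition also costs $O(n)$. As in Lemma 1, it suffices to move the label of slot $n+(i-1)b+j$ to slot $(j-1)b+i$, for all $i,j\in[b]$. Divide the $2n$ slots into $b$ left rows and $b$ right rows, each of length $b$. Keep the last slot of every row exposed throughout, and hide the other slots from right to left. Each row can then be exposed from left to right with one flip per slot.

For $i=1,\dots,b$, expose slot $i$ of each left row, and then hide slot $i-1$ of that row if $i>1$. Next, expose the $i$th right row, transfer it to the $i$th slots of the left rows, and hide it again except for its last slot. Only $O(b)$ slots are exposed at any time, so each value of $i$ costs $O(b)$ flips. Finally, expose all slots with $O(n)$ flips.

By Lemma 2, a product $\pi$ of $r$ rounds has $\|\hat\pi\|=O(rn)$, so the algorithm returns $o(n\log n)$. The test accepts when the returned value is below the $\Omega(n\log n)$ bound of that lemma. ∎

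## 4 Sorting by length-weighted reversals

In this model, an operation reverses a contiguous interval of a permutation at a cost equal to the length of the interval. Every permutation of $[n]$ can be sorted at cost $O(n\log^2n)$ [5, 21]. Bose et al. [7] derive an $\Omega(n\log n)$ lower bound by simulating reversals with flips. That approach can go no further, because $O(n\log n)$ flips always suffice.

We instead use an entropy potential, of the kind that Floyd [13] and Aggarwal and Vitter [1] used for external memory. We average it over all shifts and sum it over all scales.

**Theorem 3.** *The worst-case cost of sorting a permutation of $[n]$ by length-weighted reversals is $\Theta(n\log^2n)$.*

*Proof.* Only the lower bound is new. For a word $u$ in which colour $a$ occurs $n_a$ times, let $E(u)=\sum_an_a\log(|u|/n_a)$. For nonempty words $u$ and $v$ with $|u|=j$ and $|uv|=B$,
$$0\le E(uv)-E(u)-E(v)\le\min\{B,\ j\log(eB/j)\}.\tag{10}$$
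Indeed, the middle expression is $B$ times the mutual information between the colour of a random position and the part containing that position. This information is at most the binary entropy of $j/B$.

Let $b$ be the largest power of two with $b^2\le n$, and extend each permutation to $\mathbb Z$ by the identity. For each $B\in\{2,4,\dots,b\}$, give the value $x$ the colour $\lceil x/B\rceil$. A *window* is an interval of $B$ positions that meets $[n]$. Define
$$\Phi_B=\frac1B\sum_{\text{windows }W}E(W),\qquad\Phi=\sum_B\Phi_B.$$

Consider the reversal of an interval $I$ of length $\ell$. Windows that contain $I$ or avoid it keep their colour counts. Windows inside $I$ exchange their counts by reflection.

The remaining windows come in pairs, one pair for each $j$ with $1\le j<\min\{\ell,B\}$. One window of the pair meets $I$ in its first $j$ positions, and the other in its last $j$ positions. Split each of the two into its parts inside and outside $I$. The reversal exchanges the colour counts of the two inside parts and leaves the outside parts alone. So the sum of $E$ over the four parts is unchanged. By (10), the contribution of the pair changes by at most $2\min\{B,\,j\log(eB/j)\}$.

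It follows that $\Phi_B$ changes by at most $2B$ if $B\le\ell$, and by at most $2(\ell^2/B)\log(eB/\ell)$ if $B>\ell$. Summing over powers of two, $\Phi$ changes by $O(\ell)$.

In the sorted order every window has at most two colours, so $\Phi_B\le2n$ and $\Phi=O(n\log n)$. Now take the permutation with the value $(j-1)b+i$ in position $(i-1)b+j$ for all $i,j\in[b]$, and with all other points fixed. A window inside $[b^2]$ contains $B$ different values of $j$, and hence $B$ different colours. There are at least $b^2/2\ge n/8$ such windows, so $\Phi_B\ge(n/8)\log B$. Therefore $\Phi=\Omega(n\log^2n)$, and sorting this permutation costs $\Omega(n\log^2n)$. ∎

Non-contiguous reversals sort at cost $O(n\log n)$ [7], so the theorem separates the two models.

## 5 Combinatorial triangulations

A combinatorial triangulation is an embedded maximal planar graph. A flip is allowed if it creates no duplicate edge, and edge-labelled triangulations are compared up to label-preserving isomorphism.

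**Corollary 1.** *Theorems 1 and 2 also hold for the flip distance between edge-labelled combinatorial triangulations.*

*Proof.* Take the two fans that define $\|\hat\pi\|$. In each, add a vertex outside the polygon and join it to all polygon vertices. Give the boundary edges and the new edges fixed distinct labels, the same in both triangulations.

Every flip in the polygon remains legal, so the new distance is at most $\|\hat\pi\|$. A label-preserving isomorphism fixes every polygon vertex, so different $\pi$ give different targets. By [7], at most $13^{2n'-4+2t}$ edge-labelled combinatorial triangulations on $n'$ vertices lie within $t$ flips of a given one. Hence both statements of Lemma 2 hold for the new distance. The proofs of Theorems 1 and 2 use nothing else about the distance being approximated. ∎

## 6 Conclusions

Under the Planted CSP Hypothesis, the $O(\log n)$-approximation of Bose et al. is optimal up to a factor $(\log n)^{o(1)}$. The proof also shows that their counting bound cannot be certified efficiently. Almost all of the instances $\hat\pi$ need $\Omega(n\log n)$ flips, yet every efficiently computable lower bound on $\|\hat\pi\|$ has average value $O(n(\log n)^\varepsilon)$, for every $\varepsilon>0$. For contiguous reversals the situation is different, since a simple potential gives a tight bound for an explicit permutation.

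We leave three questions open. Does the Planted CSP Hypothesis exclude every factor $o(\log n)$? Can a constant factor be excluded assuming only $\mathrm P\ne\mathrm{NP}$? Is there an explicit family of edge-labelled triangulations of convex polygons whose flip distance is superlinear?
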